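\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\T}{{\mathbf T}}

\begin{document}
\title{A short proof of the classification of radial non-radiative solutions to 5D nonlinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Shen and Wang proved that the radial weakly non-radiative solutions to a large class of energy critical wave equations in dimension 5 are classified by two characteristic numbers. We give a short proof of their theorem. It rests on one pointwise estimate for an explicit right inverse of the wave operator outside a light cone. No Strichartz estimate and no nonlinear Cauchy theory is needed. The proof also gives pointwise asymptotics, both for the solution in the whole exterior region and for its radiation profile.
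\end{abstract}

\section{Introduction}

\paragraph{Assumptions} This article is about radial solutions in $\Rm^5\times\Rm$ to
\[
 \left\{\begin{array}{l} \Box u \doteq \partial_t^2 u - \Delta u = F(t,x,u);\\ (u,u_t)|_{t=0} = (u_0,u_1)\in \dot H^1\times L^2(\Rm^5). \end{array}\right. \quad (CP1)
\]
The function $F$ is measurable and radial in $x$, and for some $\gamma\geq 0$ it obeys
\begin{equation}\label{F}
 |F(t,x,u)| \leq \gamma |u|^{7/3}, \qquad |F(t,x,u)-F(t,x,v)| \leq \gamma \left(|u|^{4/3}+|v|^{4/3}\right)|u-v|.
\end{equation}
The model cases are $F=\pm|u|^{4/3}u$. We abbreviate $F(t,x,u(x,t))$ to $F(u)$. All data, source terms and solutions below are radial.

\paragraph{Topic of this work} Solutions that send no energy to infinity outside a light cone are the obstruction to the channel of energy method. Their analysis is a key step in the proof of radial soliton resolution in odd dimensions by Duyckaerts-Kenig-Merle \cite{se,oddhigh}. For (CP1) they were classified by Li-Shen-Wang \cite{LSW}. We recall the definitions needed to state that classification, and then prove it by a shorter route.

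\paragraph{Exterior solutions} For $R\geq0$ let $\chi_R$ be the characteristic function of $\Omega_R=\{(x,t):|x|>R+|t|\}$, and let $\mathbf S_L$ be the free propagator. Suppose $\chi_Rf\in L^1_{loc}(\Rm;L^2)$. We say that $u$ solves $\Box u=f$ in $\Omega_R$, with data $(u_0,u_1)\in\dot H^1\times L^2$, if in this region
\begin{equation}\label{duhamel}
 u = \mathbf{S}_L (u_0,u_1) + \int_0^t \frac{\sin\big((t-\tau)\sqrt{-\Delta}\big)}{\sqrt{-\Delta}} (\chi_R f)(\cdot,\tau)\, d\tau .
\end{equation}
We use the right hand side to extend $u$ to the whole space, so that $(u,u_t)\in C(\Rm;\dot H^1\times L^2)$. An exterior solution to (CP1) is a function $u$ with $\chi_Ru\in L^{7/3}_{loc}(\Rm;L^{14/3})$ that solves $\Box u=F(u)$ in $\Omega_R$.

\paragraph{Non-radiative solutions} Write
\[
 \|(u_0,u_1)\|_{\Hc(r)}^2=\int_{|x|>r}\left(|\nabla u_0|^2+|u_1|^2\right)dx .
\]
A solution in $\Omega_R$, to the linear or the nonlinear equation, is $R$-weakly non-radiative if
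\[
 \lim_{t\to\pm\infty}\|(u(\cdot,t),u_t(\cdot,t))\|_{\Hc(R+|t|)}=0 .
\]
It is weakly non-radiative if this holds for some $R\geq 0$. By finite speed of propagation, its restriction to $\Omega_{R'}$ is an $R'$-weakly non-radiative solution with the same data for every $R'>R$.

\paragraph{Radiation fields} The characteristic numbers are defined through Friedlander's radiation fields \cite{radiation}. The next statement is the radial 5D case of the version in Duyckaerts-Kenig-Merle \cite{dkm3}. Apart from the energy inequality and finite speed of propagation, it is the only fact about wave equations that we use without proof.

\begin{theorem}[Radiation field]\label{radiation field}
For radial $(u_0,u_1)\in\dot H^1\times L^2(\Rm^5)$ there is a unique $G\in L^2(\Rm)$ such that the free wave $u=\mathbf S_L(u_0,u_1)$ satisfies
\[
 \lim_{t\to-\infty}\int_0^\infty\left|r^2u_t(r,t)-G(r+t)\right|^2dr=0 .
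\]
The map $(u_0,u_1)\mapsto G$ is a linear bijection onto $L^2(\Rm)$, and $\|(u_0,u_1)\|^2_{\dot H^1\times L^2}=2\sigma_4\|G\|_{L^2}^2$, where $\sigma_4$ is the area of $\mathbb S^4$.
\end{theorem}

\noindent We call $G$ the radiation profile of $(u_0,u_1)$. The profile of a solution always means that of its initial data.

\paragraph{Goal of this work} By Kenig-Lawrie-Schlag \cite{KLS} (see \cite{KLLS} for all odd dimensions), a radial weakly non-radiative free wave equals $(at+b)|x|^{-3}$ in the exterior region. Duyckaerts-Kenig-Merle \cite{oddtool} showed that such free waves give the leading behaviour of weakly non-radiative solutions to the focusing equation. Our goal is the complete classification, which is Theorem 1.3 of \cite{LSW}.

\begin{theorem}[Li-Shen-Wang]\label{main}
Let $u$ be a radial weakly non-radiative solution to (CP1), with data $(u_0,u_1)$ and profile $G$.
\begin{itemize}
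\item[(a)] We have $G\in L^1(\Rm)$, so the first characteristic number $\alpha=-\int_\Rm G(s)\,ds$ is defined. For $r\gg1$,
\begin{equation}\label{first}
 \|G\|_{L^2(\{|s|>r\})}\lesssim r^{-7/6},\qquad \|(u_0,u_1)-(0,\alpha|x|^{-3})\|_{\Hc(r)}\lesssim r^{-7/6},
\end{equation}
and the latter estimate determines $\alpha$. Every real number is the first characteristic number of some radial weakly non-radiative solution.
\item[(b)] Fix any radial weakly non-radiative solution $u^\alpha$ with first characteristic number $\alpha$, and denote its data and profile by $(u_0^\alpha,u_1^\alpha)$ and $G_\alpha$. Then $s(G-G_\alpha)\in L^1(\Rm)$, so the second characteristic number $\beta=\int_\Rm s\,[G(s)-G_\alpha(s)]\,ds$ of $u$ with respect to $u^\alpha$ is defined. For $r\gg1$,
\begin{equation}\label{second}
\begin{aligned}
 \|G-G_\alpha\|_{L^2(\{|s|>r\})}&\lesssim r^{-13/6},\\
 \|(u_0,u_1)-(u_0^\alpha,u_1^\alpha)-(\beta|x|^{-3},0)\|_{\Hc(r)}&\lesssim r^{-13/6},
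\end{aligned}
\end{equation}
and the latter estimate determines $\beta$. For every $\alpha$ and every choice of $u^\alpha$, all values $\beta\in\Rm$ occur.
\item[(c)] For any $R\geq0$, two radial $R$-weakly non-radiative solutions with the same two characteristic numbers agree throughout $\Omega_R$.
\end{itemize}
\end{theorem}

\begin{remark}
We obtain \eqref{first} and \eqref{second} from pointwise bounds. If $u$ and $u^\alpha$ are $R$-weakly non-radiative with $R>0$, then in all of $\Omega_R$, and for almost every $|s|>R$,
\begin{align*}
 \left|u-\alpha t|x|^{-3}\right|&\lesssim|x|^{-8/3}, & |G(s)|&\lesssim|s|^{-5/3};\\
 \left|u-u^\alpha-\beta|x|^{-3}\right|&\lesssim|x|^{-11/3}, & |G(s)-G_\alpha(s)|&\lesssim|s|^{-8/3}.
\end{align*}
\end{remark}

\begin{remark}
The proof in \cite{LSW} works in Strichartz norms. It uses small data theory, a nonlinear recursion lemma, and two contraction maps on spaces of radiation profiles, each defined by solving the nonlinear equation. Uniqueness is proved for a large radius and then continued inwards. We replace these steps by one linear statement, Proposition \ref{linear}: if $u$ is weakly non-radiative and $\Box u=O(|x|^{-p-2})$, then
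\[
 u=(at+b)|x|^{-3}+O(|x|^{-p}),\qquad p>1,\quad p\neq2,3 .
\]
Decay then follows from a Neumann series, and both existence statements follow from one contraction. The constant in the remainder tends to zero as $p\to\infty$. This gives uniqueness in the whole exterior region at once, however large the solutions are. Two ingredients are retained from \cite{LSW}: formula \eqref{data}, which we prove again, and the idea of improving the decay of the difference of two solutions by iteration.
\end{remark}

\begin{remark}
Collot-Duyckaerts-Kenig-Merle \cite{CDKM} classify small radial non-radiative solutions for power and analytic nonlinearities in many dimensions, with parameters that depend on the radius. C\^ote-Laurent \cite{CL} show, without symmetry, that small non-radiative solutions to the power equation in dimensions 3 and 5 form a manifold. Both papers use Strichartz estimates, and their main theorems do not include the expansion \eqref{second}. The device of a right inverse of $\Box$ with non-radiative range appears in \cite{CL}, where it acts on $L^1L^2$; our $\T_p$ is an explicit weighted counterpart. Weighted sup norms for semilinear waves go back to John \cite{john}. Shen \cite{shen} bounds 3D non-radiative solutions pointwise by integrating along characteristics, starting from an analogue of \eqref{start} below. The role of the exceptional weights $p=2,3$ is familiar from elliptic theory \cite{mcowen}. Absorbing a potential by taking a large weight is the usual last step of a Carleman argument; see Alexakis-Shao \cite{AS} for waves outside a cone.
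\end{remark}

\paragraph{Structure of this work} Section 2 contains the linear theory. Part (a) of Theorem \ref{main} is proved in Section 3, and parts (b) and (c) in Section 4.

\paragraph{Notations} We write $r=|x|$ and $u(r,t)$ for radial functions. Given $R>0$, let $X_p$ be the Banach space of radial functions on $\Omega_R$ with
\[
 \|w\|_p=\|r^pw\|_{L^\infty(\Omega_R)}<\infty .
\]
Thus $\|w\|_q\leq R^{q-p}\|w\|_p$ when $q<p$. A source term $f\in X_p$ is extended by zero outside $\Omega_R$, and is represented by a Borel function with $|f|\leq\|f\|_p\,r^{-p}$ everywhere. The constant in $\lesssim$ may depend on the solutions under discussion, while that in $\lesssim_p$ depends only on $p$.

\section{Preliminary Results}

We first express the data and their exterior energy in terms of the profile. Formula \eqref{data} is Lemma 2.2 of \cite{LSW}, which is derived there from \cite{LSWei}. Identity \eqref{energy} is a form of the exterior energy identity of \cite{KLS,KLLS}.

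\begin{lemma}\label{free}
Let $(u_0,u_1)$ have profile $G$. Then
\begin{equation}\label{data}
 r^3u_0(r)=\int_{-r}^r sG(s)\,ds,\qquad r^2u_1(r)=G(r)+G(-r)-\frac1r\int_{-r}^rG(s)\,ds .
\end{equation}
Moreover, for all $a,b\in\Rm$ and $r>0$,
\begin{multline}\label{energy}
 \sigma_4^{-1}\left\|(u_0,u_1)-(b|x|^{-3},a|x|^{-3})\right\|_{\Hc(r)}^2\\
 =2\int_{|s|>r}G^2\,ds+\frac1r\left(a+\int_{-r}^rG\,ds\right)^2+\frac3{r^3}\left(b-\int_{-r}^rsG\,ds\right)^2 .
\end{multline}
In particular $r^{3/2}|u_0(r)|\leq\|(u_0,u_1)\|_{\Hc(r)}$.
\end{lemma}

\begin{proof}
By Theorem \ref{radiation field} and density we may take $G\in C_c^\infty(\Rm)$. The function
\[
 u(r,t)=\frac1{r^3}\int_{t-r}^{t+r}(s-t)G(s)\,ds=\frac12\int_{-1}^1(1-\mu^2)\,G'(t+r\mu)\,d\mu
\]
is a constant multiple of the average of the plane waves $G'(t+x\cdot\omega)$ over $\omega\in\mathbb S^4$. So it is a smooth free wave. Its data are multiples of $r^{-3}$ for large $r$, hence have finite energy. We compute
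\[
 r^2u_t=G(t+r)+G(t-r)-\frac1r\int_{t-r}^{t+r}G(s)\,ds .
\]
For large negative $t$ the second term vanishes, and the third is $O(1/r)$ and supported in $r\geq|t|/2$. Thus $u$ has profile $G$, and setting $t=0$ gives \eqref{data}.

Put $A(r)=a+\int_{-r}^rG\,ds$ and $B(r)=\int_{-r}^rsG\,ds-b$. By \eqref{data},
\begin{align*}
 r^4\left(u_1-ar^{-3}\right)^2+r^4\left(\partial_r(u_0-br^{-3})\right)^2
 &=\left(A'-\frac Ar\right)^2+\left(\frac{B'}r-\frac{3B}{r^2}\right)^2\\
 &=2G(r)^2+2G(-r)^2-\left(\frac{A^2}r+\frac{3B^2}{r^3}\right)' .
\end{align*}
Integration over $(r,\infty)$ gives \eqref{energy}. When $a=b=0$, the last term of \eqref{energy} equals $3r^3u_0(r)^2$, which gives the final claim.
\end{proof}

Next we write Duhamel's formula in terms of profiles. Let $R>0$, $p>1$ and $f\in X_{p+2}$. Then $f\in L^\infty(\Rm;L^2)$. Define
\[
 g(s,t)=\frac12s^2f(|s|,t)-\frac12\int_{|s|}^\infty\rho f(\rho,t)\,d\rho .
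\]
Since $f$ vanishes outside $\Omega_R$ and $\frac12+\frac1{2p}\leq1$, we have
\begin{equation}\label{g}
 |g(s,t)|\leq\|f\|_{p+2}\,\max\{|s|,R+|t|\}^{-p}.
\end{equation}

\begin{lemma}\label{transport}
Let $u$ solve $\Box u=f$ in $\Omega_R$, with profile $G$, and set
\[
 H(s,t)=G(s)+\int_0^tg(s-\tau,\tau)\,d\tau .
\]
Then the pair $(u(\cdot,t),u_t(\cdot,t))$ has profile $H(\cdot+t,t)$, and
\begin{equation}\label{u by H}
 r^3u(r,t)=\int_{t-r}^{t+r}(s-t)H(s,t)\,ds .
\end{equation}
For every $t$ we have $\int_\Rm(H-G)\,ds=0$ and, if $p>2$, also $\int_\Rm s(H-G)\,ds=0$.
\end{lemma}

\begin{proof}
The function $g$ is even in $s$, and differentiation in $r$ shows that
\begin{equation}\label{int g}
 \int_{-r}^rg(s,t)\,ds=-r\int_r^\infty\rho f(\rho,t)\,d\rho .
\end{equation}
By \eqref{data}, the data with profile $g(\cdot,t)$ are therefore $(0,f(\cdot,t))$. By the definition of the profile, free evolution for time $t$ replaces $G$ by $G(\cdot+t)$. Applying the bounded linear map of Theorem \ref{radiation field} to \eqref{duhamel} now gives the first claim, and \eqref{u by H} follows from \eqref{data}. Letting $r\to\infty$ in \eqref{int g} gives $\int_\Rm g\,ds=0$. If $p>2$, then $\int_\Rm sg\,ds=0$ by evenness. The last claim follows by Fubini's theorem, which \eqref{g} justifies.
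\end{proof}

The next proposition is the main tool. Its coefficients $-a$ and $b$ are the first two moments of $G$, cut off at $|s|=R$ when the decay does not guarantee convergence:
\begin{equation}\label{ab}
 a=\begin{cases}-\int_{-R}^RG\,ds,&p<2;\\[2pt] -\int_\Rm G\,ds,&p>2;\end{cases}
 \qquad\qquad
 b=\begin{cases}\int_{-R}^RsG\,ds,&p<3;\\[2pt] \int_\Rm sG\,ds,&p>3.\end{cases}
\end{equation}

\begin{proposition}\label{linear}
Let $R>0$ and $p\in(1,\infty)\setminus\{2,3\}$. There is a linear operator $\T_p:X_{p+2}\to X_p$ whose norm is at most a constant $C_p$ independent of $R$, with
\[
 C_p=\frac2{(p-1)(p-3)}\qquad\text{for }p>3,
\]
such that the following hold for every $f\in X_{p+2}$.
\begin{itemize}
\item[(i)] If $u$ is an $R$-weakly non-radiative solution to $\Box u=f$ with profile $G$, then $|G(s)|\lesssim_p\|f\|_{p+2}|s|^{1-p}$ for almost every $|s|>R$. With $a,b$ as in \eqref{ab},
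\[
 u=(at+b)r^{-3}+\T_pf\qquad\text{in }\Omega_R .
\]
\item[(ii)] If $p>2$, such a solution exists for any prescribed values of $a$ and $b$.
\end{itemize}
The operators $\T_p$ with $1<p<2$ agree on their common domains.
\end{proposition}

\begin{proof}
By linearity we may assume $\|f\|_{p+2}\leq1$. Define
\[
 K(s,t)=\int_{\tau_s}^tg(s-\tau,\tau)\,d\tau,\qquad
 \tau_s=\begin{cases}-\infty,&s>R;\\ 0,&|s|\leq R;\\ +\infty,&s<-R.\end{cases}
\]
We need two bounds:
\begin{equation}\label{K}
 |K(s,t)|\lesssim_p(R+|s|)^{1-p};\qquad
 |K(s,t)|\leq\frac{|s-t|^{1-p}}{p-1}\quad\text{if }|s-t|>R+|t| .
\end{equation}
The first follows from \eqref{g}, because $\max\{|s-\tau|,R+|\tau|\}\geq(R+|s|+|\tau|)/3$. For the second, $s-t>R+|t|$ forces $s>R$, so $|K|\leq\int_{-\infty}^t(s-\tau)^{-p}d\tau$. The case $t-s>R+|t|$ is symmetric.

\emph{The operator.} For $r>R+|t|$ let $I=[t-r,t+r]$, so that $[-R,R]\subset I\subset[-2r,2r]$. Writing $K=K(s,t)$, we set
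\begin{equation}\label{T}
 r^3(\T_pf)(r,t)=\begin{cases}
 \displaystyle\int_I(s-t)K\,ds,&1<p<2;\\[8pt]
 \displaystyle\int_IsK\,ds+t\int_{\Rm\setminus I}K\,ds,&2<p<3;\\[8pt]
 \displaystyle-\int_{\Rm\setminus I}(s-t)K\,ds,&p>3.
 \end{cases}
\end{equation}
Use the first bound of \eqref{K} on $I$ and the second on $\Rm\setminus I$. Up to constants depending only on $p$, the first two lines are bounded by
\[
 r\int_0^{2r}s^{1-p}ds\qquad\text{and}\qquad\int_0^{2r}s^{2-p}ds+r\int_r^\infty s^{1-p}ds,
\]
respectively. The third is bounded by $\frac2{p-1}\int_r^\infty s^{2-p}ds$. In each case we obtain $C_pr^{3-p}$, as required.

\emph{Proof of (i).} Apply \eqref{energy} to $(u(\cdot,t),u_t(\cdot,t))$, with $r=R+|t|$ and zero in place of $a,b$. By Lemma \ref{transport},
\[
 \lim_{t\to\pm\infty}\int_{|s-t|>R+|t|}|H(s,t)|^2\,ds=0 .
\]
The domain of integration contains $(R,\infty)$ when $t<0$, and $(-\infty,-R)$ when $t>0$. For $|s|>R$ we have $H(s,t)\to G(s)-K(s,0)$ as $t\to\tau_s$. Fatou's lemma thus gives
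\begin{equation}\label{tail}
 G(s)=K(s,0)\qquad\text{for a.e. }|s|>R .
\end{equation}
This proves the bound on $G$. It also shows that $H=K+G\mathbf 1_{[-R,R]}$.

If $p<2$, inserting this expression into \eqref{u by H} gives the formula for $u$. In the other two cases we use the moment identities of Lemma \ref{transport}, and the fact that $H=K$ outside $I$:
\begin{align*}
 2<p<3:\quad r^3u&=\int_IsH\,ds-t\int_\Rm H\,ds+t\int_{\Rm\setminus I}H\,ds=b+at+r^3\T_pf;\\
 p>3:\quad r^3u&=\int_\Rm(s-t)H\,ds-\int_{\Rm\setminus I}(s-t)H\,ds=b+at+r^3\T_pf .
\end{align*}

\emph{Proof of (ii).} Define $G$ by \eqref{tail} for $|s|>R$. On $[-R,R]$ let $G(s)=c_0+c_1s$, where $c_0$ and $c_1$ are chosen to give the prescribed $a$ and $b$. Then $G\in L^2(\Rm)$. Let $u$ be given by \eqref{duhamel}, with the data whose profile is $G$. Again $H=K+G\mathbf 1_{[-R,R]}$, so $H(\cdot,t)$ is bounded in $L^1(\Rm)$ by \eqref{K}. With $r=R+|t|$, \eqref{energy} and \eqref{K} yield
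\[
 \|(u(\cdot,t),u_t(\cdot,t))\|_{\Hc(r)}^2\lesssim_p r^{3-2p}+r^{-1}\|H(\cdot,t)\|_{L^1}^2 .
\]
The right hand side tends to zero as $t\to\pm\infty$.
\end{proof}

\section{The First Characteristic Number}

This section contains the proof of Theorem \ref{main}(a). We treat decay first and existence second.

\begin{proposition}\label{decay}
Let $R>0$, and let $u$ be a radial $R$-weakly non-radiative solution to (CP1) with profile $G$. Then $u\in X_2$, and $|G(s)|\lesssim|s|^{-5/3}$ for almost every $|s|>R$. Moreover $u-\alpha tr^{-3}\in X_{8/3}$, where $\alpha=-\int_\Rm G\,ds$.
\end{proposition}

\begin{proof}
By Lemma \ref{free}, $r^{3/2}|u(r,t)|\leq\|(u(\cdot,t),u_t(\cdot,t))\|_{\Hc(r)}$. Given $\varepsilon>0$, the non-radiative assumption provides $t_0$ such that the right hand side is less than $\varepsilon$ in $\Omega_R\cap\{|t|>t_0\}$. For $|t|\leq t_0$ the pairs $(u(\cdot,t),u_t(\cdot,t))$ form a compact subset of $\dot H^1\times L^2$. For these times the right hand side is therefore bounded, and tends to zero uniformly as $r\to\infty$. Hence
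\begin{equation}\label{start}
 u\in X_{3/2},\qquad \lim_{N\to\infty}\|\mathbf 1_{\{r>N\}}u\|_{3/2}=0 .
\end{equation}
Write $F(u)=Vu$ with $|V|\leq\gamma|u|^{4/3}$, and let $\mathbf Pw=\T_{3/2}(\mathbf 1_{\{r>N\}}Vw)$. By \eqref{start}, $\|\mathbf 1_{\{r>N\}}V\|_2\to0$ as $N\to\infty$. Since $\T_{3/2}$ and $\T_{7/4}$ agree, we may fix $N$ so that $\mathbf P$ has norm at most $1/2$ on both $X_{3/2}$ and $X_{7/4}$. As $F(u)\in X_{7/2}$, Proposition \ref{linear}(i) with $p=3/2$ gives
\[
 u-\mathbf Pu=z,\qquad z\doteq(at+b)r^{-3}+\T_{3/2}\left(\mathbf 1_{\{r\leq N\}}F(u)\right).
\]
The first term of $z$ is in $X_2$, and the source in the second has bounded support. Thus $z\in X_{7/4}$, and so $u=\sum_{n\geq0}\mathbf P^nz\in X_{7/4}$.

Now $F(u)\in X_{49/12}$, and Proposition \ref{linear}(i) with $p=25/12$ gives $u\in X_2$. Then $F(u)\in X_{14/3}$, and the same proposition with $p=8/3$ gives the remaining claims.
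\end{proof}

\paragraph{The first characteristic number} In Theorem \ref{main}(a) we may assume $R>0$, by restriction. Proposition \ref{decay} shows that $G\in L^1(\Rm)$ and that, for $r\gg1$,
\[
 \int_{|s|>r}G^2\,ds\lesssim r^{-7/3},\qquad\left|\alpha+\int_{-r}^rG\,ds\right|\lesssim r^{-2/3},\qquad\left|\int_{-r}^rsG\,ds\right|\lesssim r^{1/3}.
\]
Together with \eqref{energy} for $(a,b)=(\alpha,0)$, this proves \eqref{first}. No other number can replace $\alpha$ in \eqref{first}, because $\|(0,|x|^{-3})\|_{\Hc(r)}^2=\sigma_4r^{-1}$.

The following lemma gives the existence statements of both (a) and (b). Its first case, with $v=0$ and $c=\alpha$, completes the proof of (a).

\begin{lemma}\label{existence}
Let $v$ be a radial weakly non-radiative solution to (CP1) with profile $\tilde G$, and let $c\in\Rm$. Each of the following conditions is met by the profile $G$ of some radial weakly non-radiative solution to (CP1):
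\begin{itemize}
\item[(i)] $-\int_\Rm(G-\tilde G)\,ds=c$;
\item[(ii)] $\int_\Rm(G-\tilde G)\,ds=0$ and $\int_\Rm s(G-\tilde G)\,ds=c$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $(q,a,b)=(2,c,0)$ in case (i) and $(q,a,b)=(3,0,c)$ in case (ii). Put $p=q+2/3$. By Proposition \ref{decay} there are $M$ and $R_0\geq1$ such that $v$ is $R_0$-weakly non-radiative and $|v|\leq Mr^{-2}$ in $\Omega_{R_0}$. We work in $\Omega_R$ with $R\geq R_0$, and consider the map
\[
 \Phi(w)=(at+b)r^{-3}+\T_p\left[F(v+w)-F(v)\right]
\]
on the ball $\|w\|_q\leq2|c|$ of $X_q$. On this ball $|v+w|\leq(M+2|c|)r^{-2}$. Since $p+2=q+8/3$, assumption \eqref{F} gives
\begin{align*}
 \|\Phi(w_1)-\Phi(w_2)\|_q&\leq R^{-2/3}C_p\|F(v+w_1)-F(v+w_2)\|_{p+2}\\
 &\leq2\gamma C_p(M+2|c|)^{4/3}R^{-2/3}\|w_1-w_2\|_q .
\end{align*}
Choose $R$ so large that the last coefficient is at most $1/2$. As $\|\Phi(0)\|_q\leq|c|$, the map $\Phi$ preserves the ball and has a fixed point $w$.

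Let $f=F(v+w)-F(v)\in X_{p+2}$. Proposition \ref{linear}(ii) provides an $R$-weakly non-radiative solution with source $f$ and coefficients $a,b$. By part (i) of that proposition, it equals $\Phi(w)=w$ in $\Omega_R$. Thus $u=v+w$ is an $R$-weakly non-radiative solution to $\Box u=F(u)$. The bound $|u|\lesssim r^{-2}$ gives $\chi_Ru\in L^\infty(\Rm;L^{14/3})$, so $u$ is an exterior solution to (CP1). If $G$ is its profile, then $w$ has profile $G-\tilde G$, and \eqref{ab} is the required condition.
\end{proof}

\section{The Second Characteristic Number}

We obtain parts (b) and (c) of Theorem \ref{main} by applying Proposition \ref{linear} to the difference of two solutions.

\begin{proposition}\label{difference}
Let $R>0$. Let $u,v$ be radial $R$-weakly non-radiative solutions to (CP1) with profiles $G,\tilde G$ and the same first characteristic number. Then $|G(s)-\tilde G(s)|\lesssim|s|^{-8/3}$ for almost every $|s|>R$, and
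\[
 u-v-\beta r^{-3}\in X_{11/3},\qquad\text{where }\beta=\int_\Rm s(G-\tilde G)\,ds .
\]
\end{proposition}

\begin{proof}
The function $w=u-v$ is an $R$-weakly non-radiative solution to $\Box w=f$ with $f=F(u)-F(v)$. Its profile $G-\tilde G$ has integral zero. Proposition \ref{decay} gives $w\in X_{8/3}$ and $u,v\in X_2$. By \eqref{F}, there is a constant $C$ such that
\begin{equation}\label{potential}
 |f|\leq Cr^{-8/3}|w|\qquad\text{in }\Omega_R .
\end{equation}
Hence $f\in X_{16/3}$. Proposition \ref{linear}(i) with $p=10/3$, where $a=0$, gives $w\in X_3$. Then $f\in X_{17/3}$, and the same proposition with $p=11/3$ gives both claims.
\end{proof}

\paragraph{The second characteristic number} Restrict $u$ and $v=u^\alpha$ to a common region $\Omega_R$ with $R>0$, and write $D=G-G_\alpha$. Proposition \ref{difference} shows that $sD\in L^1(\Rm)$. Since $\int_\Rm D\,ds=0$, it also gives, for $r\gg1$,
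\[
 \int_{|s|>r}D^2\,ds\lesssim r^{-13/3},\qquad\left|\int_{-r}^rD\,ds\right|\lesssim r^{-5/3},\qquad\left|\beta-\int_{-r}^rsD\,ds\right|\lesssim r^{-2/3}.
\]
Together with \eqref{energy} for $(a,b)=(0,\beta)$, this proves \eqref{second}. That estimate determines $\beta$, because $\|(|x|^{-3},0)\|_{\Hc(r)}^2=3\sigma_4r^{-3}$. Lemma \ref{existence}(ii) with $v=u^\alpha$ shows that every value of $\beta$ occurs. This proves (b). Part (c) is the following proposition.

\begin{proposition}\label{uniqueness}
Let $R\geq0$. If two radial $R$-weakly non-radiative solutions $u,v$ to (CP1) have the same first and second characteristic numbers, then $u=v$ in $\Omega_R$.
\end{proposition}

\begin{proof}
Since $\Omega_0=\bigcup_{R>0}\Omega_R$, we may assume $R>0$. Let $w$ and $f$ be as in the previous proof. Both moments of $G-\tilde G$ now vanish. By Proposition \ref{linear}(i), $w=\T_pf$ whenever $p>3$ and $f\in X_{p+2}$.

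We know that $w\in X_3$. If $w\in X_q$ with $q\geq3$, then $f\in X_{q+8/3}$ by \eqref{potential}, and so $w\in X_{q+2/3}$. Hence $\|w\|_p$ is finite for every $p$. Using \eqref{potential} once more, we obtain for all $p>3$
\[
 \|w\|_p\leq\frac{2}{(p-1)(p-3)}\|f\|_{p+2}\leq\frac{2CR^{-2/3}}{(p-1)(p-3)}\|w\|_p .
\]
The constant $C$ does not depend on $p$. Taking $p$ large gives $w=0$.
\end{proof}

\end{document}
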